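# Recognizing squares of planar graphs and of bounded-degree graphs is NP-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that it is NP-hard to distinguish squares of planar graphs of bounded degree from graphs that have no square root. This proves a conjecture of Dvořák, Lahiri and Moore. We prove the same hardness for roots of treewidth at most 4. We also show that deciding whether a graph has a square root is NP-complete for maximum degree 13 and polynomial for maximum degree 7. This answers both questions of Cochefert, Couturier, Golovach, Kratsch, Paulusma and Stewart.

## 1. Introduction

Graphs are finite and simple. The *square* $H^2$ of $H$ joins two vertices when their distance in $H$ is 1 or 2. If $G=H^2$, then $H$ is a *(square) root* of $G$. The problem **Square Root** asks whether a given graph has a root. For a class $\mathcal H$, the problem **$\mathcal H$-Square Root** asks for a root in $\mathcal H$.

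### Previous results

Motwani and Sudan [13] proved that Square Root is NP-complete. Much later work asks whether sparsity helps.

* **Bounded degree.** Cochefert et al. [2] gave an $O(n^4)$ algorithm for inputs of maximum degree at most 6. They asked whether degree 7 is polynomial, and whether the problem is NP-complete for any fixed maximum degree.
* **Planar roots.** Lin and Skiena [11] solved the problem for planar *inputs*. For planar *roots*, the closest result is due to Dvořák, Lahiri and Moore [5]. They proved NP-completeness for roots that become planar after deleting six vertices, which have unbounded degree in their construction. They conjectured NP-completeness for planar roots.
* **Roots of small width.** Golovach et al. [7] gave polynomial algorithms for outerplanar roots and for roots of pathwidth at most 2. Golovach, Lima and Papadopoulos [9] proved fixed-parameter tractability for roots within $k$ vertex deletions of maximum degree one. They left open the case of roots within $k$ vertex deletions of a forest.

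### New results

We say that it is *NP-hard to distinguish* two kinds of graphs if a polynomial-time reduction from an NP-complete problem sends yes-instances to the first kind and no-instances to the second.

**Theorem 1.** Among graphs of maximum degree at most 35, it is NP-hard to distinguish those with a planar square root from those with no square root.

Thus $\mathcal H$-Square Root is NP-hard for every class $\mathcal H$ that contains the planar graphs. In particular, the conjecture of [5] holds.

**Theorem 2.** It is NP-hard to distinguish graphs having a root $H$ with the following properties from graphs with no root:

* deleting three vertices makes $H$ a forest, so $H$ has treewidth at most 4;
* $H$ has pathwidth at most 5 and treedepth at most 8.

This holds even for inputs of bounded clique-width.

So the problem left open in [9] is NP-complete already for $k=3$. The next two theorems address the questions of [2].

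**Theorem 3.** Square Root is NP-complete on graphs of maximum degree at most 13.

**Theorem 4.** Square Root can be solved in time $O(n^4)$ on graphs of maximum degree at most 7.

We do not determine the exact threshold: degrees 8 to 12 remain open. For large enough fixed degree, however, all minor-closed classes of roots can be classified.

**Corollary 5.** Fix a minor-closed class $\mathcal H$ and $d\ge35$. On inputs of maximum degree at most $d$, $\mathcal H$-Square Root is NP-complete if $\mathcal H$ contains all planar graphs. Otherwise it is solvable in linear time.

*Proof.* The class $\mathcal H$ has finitely many excluded minors [14]. So the problem is in NP and is expressible in monadic second-order logic with edge sets. The first case is now Theorem 1.

In the second case, $\mathcal H$ has bounded treewidth [14]. Replacing each bag by its closed neighbourhood shows that squares of bounded-degree members of $\mathcal H$ have bounded treewidth. Apply the theorems of Bodlaender [1] and Courcelle [3]. ∎

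Section 7 adds a short proof that Square Root is NP-complete on split graphs, a case left open by Milanič and Schaudt [12].

## 2. Pin systems

We use a version of the tail device of Motwani and Sudan [13], which prescribes the neighbourhood of a vertex in every root.

A *pin system* consists of:

* disjoint finite sets $P$ of *pins* and $X$ of *free vertices*;
* sets $A(x)\subseteq S(x)\subseteq P$ for each $x\in X$, such that every pin belongs to some $A(x)$ of size at least 2;
* a graph $L$ on $X$, each of whose edges $xy$ satisfies $A(x)\cap A(y)=\emptyset$.

Write $X_p=\{x:p\in A(x)\}$. The *frame* $F$ is obtained from $P\cup X$ by joining each pin $p$ to $X_p$ and attaching to $p$ a path $p\,p'\,p''$ with two new vertices. The *graph of the system* is
$$G=F^2\ \cup\ L\ \cup\ \{xp: x\in X,\ p\in S(x)\}.$$

A *solution* is a graph $M$ on $X$ such that:

* **(M1)** $S(x)=\bigcup_{y\in N_M[x]}A(y)$ for all $x\in X$;
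* **(M2)** if $x\ne y$ and $A(x)\cap A(y)=\emptyset$, then $\operatorname{dist}_M(x,y)\le2$ if and only if $xy\in L$.

Condition (M1) implies
$$xy\in M\ \Longrightarrow\ A(x)\cup A(y)\subseteq S(x)\cap S(y).\tag{1}$$

**Lemma 6.** The roots of $G$ are exactly the graphs $F\cup M$ where $M$ is a solution.

*Proof.* Let $H$ be a root and $p$ a pin. We have $N_G[p'']=\{p,p',p''\}$ and $N_G[p']=\{p,p',p''\}\cup X_p$.

If $pp''\in H$, then $N_H(p)\subseteq\{p',p''\}$, and hence $N_G(p)\subseteq N_G[p']$. This is impossible, because $p$ is adjacent in $G$ to another pin. So $N_H(p'')=\{p'\}$. It follows that $N_H[p']=N_G[p'']$, and then that $N_H(p)=X_p\cup\{p'\}$. Hence $H=F\cup M$ for some graph $M$ on $X$.

For any $M$, the square of $F\cup M$ consists of $F^2$, $M^2$, and the pairs $xp$ with $p\in A(y)$ for some $y\in N_M(x)$. Free vertices $x,y$ are adjacent in $F^2$ exactly when $A(x)\cap A(y)\neq\emptyset$. Therefore $(F\cup M)^2=G$ exactly when (M1) and (M2) hold. ∎

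## 3. Planar roots: proof of Theorem 1

### 3.1 Pointing triangles

Consider a simple plane graph $\Gamma$ and a set $\mathcal T$ of triangular faces covering its vertices. Some edges $e$ are *constrained* and carry a nonempty set $Z(e)\subseteq e$ of their endpoints.

A *pointing* chooses a vertex $\sigma(T)$ of each $T\in\mathcal T$. It is *valid* if every constrained edge $e$ lies on some $T\in\mathcal T$ with $\sigma(T)\in Z(e)$.

We start from the following NP-complete form of planar satisfiability [4]. The variable–clause incidence graph is planar, and each clause has two or three literals. Each variable occurs in exactly three clauses, twice positively and once negatively.

Embed the incidence graph. Replace each variable $v$ and clause $C$ by disjoint small triangles $T_v$ and $T_C$, assigning the incident edges to distinct sides. Thicken each incidence edge into a quadrilateral joining its two assigned sides.

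In $T_v$, let $t_v$ be the common vertex of the two positive sides, and let $f_v$ be either endpoint of the negative side.

Write the quadrilateral of an occurrence in cyclic order as $p,q,s,r$. Here $pq$ is a side of $T_v$ and $rs$ is a side of $T_C$. We take $p=t_v$ for a positive occurrence and $p=f_v$ for a negative one. Add the diagonal $qr$.

Let $\mathcal T$ consist of all the triangles $T_v$, $T_C$, $pqr$ and $qrs$. The constraints are:

* $Z(pq)=\{p\}$ and $Z(qr)=\{q\}$ for each occurrence;
* $Z(e)=e$ for all three sides $e$ of each $T_C$, including any unused side.

**Lemma 7.** A valid pointing exists if and only if the formula is satisfiable.

*Proof.* Given a satisfying assignment, point $T_v$ at $t_v$ if $v$ is true and at $f_v$ otherwise. For an occurrence whose literal is true, point $pqr$ at $q$ and $qrs$ at $r$. For one whose literal is false, point $pqr$ at $p$ and $qrs$ at $q$. This satisfies the constraints on $pq$ and $qr$, and also the one on $rs$ when the literal is true. Finally, point $T_C$ at the vertex opposite the side of a true literal. This satisfies its other two sides.

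Conversely, let $\sigma$ be valid, and make $v$ true exactly when $\sigma(T_v)=t_v$. The side of $T_C$ opposite $\sigma(T_C)$ must be satisfied by another triangle. So it is the side $rs$ of an occurrence, and $\sigma(qrs)\ne q$. This forces $\sigma(pqr)=q$, which forces $\sigma(T_v)=p$. Hence that literal is true. ∎

### 3.2 The pin system

The pins are the vertices of $\Gamma$, and $L$ has no edges. We identify edges and triangles with their vertex sets. The free vertices are as follows.

| Free vertex | One for each | $A$ | $S$ |
|---|---|---|---|
| port $y_{T,e}$ | $T\in\mathcal T$ and side $e$ of $T$ | $e$ | $T$ |
| client $m_{e,p}$ | constrained $e$ and $p\in Z(e)$ | $e\setminus\{p\}$ | $e$ |
| spare $s_e$ | constrained $e$ with $Z(e)=e$ | $e$ | $e$ |

Let $G$ be the graph of this system. In the rest of this section, $p,q,r$ denote the vertices of an arbitrary triangle.

**A root gives a valid pointing.** Let $M$ be a solution, and let $T=pqr\in\mathcal T$. By (M1), the port $y_{T,pq}$ has a neighbour $z$ with $r\in A(z)$. By (1), $S(z)\supseteq T$, so $z$ is another port of $T$.

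Thus the three ports of $T$ induce a subgraph of $M$ with no isolated vertex, and at most one pair of them is nonadjacent. If there is such a pair, let $\sigma(T)$ be the common vertex of its two sides. Otherwise choose $\sigma(T)$ arbitrarily.

Let $e=pq$ be constrained, with $p\in Z(e)$. By (M1), the client $m_{e,p}$ has a neighbour $z$ with $p\in A(z)\subseteq e$. By (M2), $A(z)$ also contains $q$. So $z$ is a port on $e$ or the spare $s_e$.

If $e$ has one client, there is no spare. If it has two, their $A$-sets are disjoint, so by (M2) they cannot both be adjacent to the spare. In either case some client, say $m_{e,p}$, is adjacent to a port $y_{T,e}$, where $T=pqr$.

The sets $A(m_{e,p})=\{q\}$ and $A(y_{T,pr})=\{p,r\}$ are disjoint. By (M2), $y_{T,pq}$ is therefore not adjacent to $y_{T,pr}$. Hence $\sigma(T)=p\in Z(e)$, and $\sigma$ is valid.

**A valid pointing gives a planar root.** Define $M$ as follows.

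1. For each $T=pqr$ with $\sigma(T)=p$, add the path $y_{T,pq}\;y_{T,qr}\;y_{T,pr}$.
2. For each constrained edge $e=pq$, choose a triangle $T$ on $e$ with $\sigma(T)\in Z(e)$, say $\sigma(T)=p$. Join $m_{e,p}$ to $y_{T,e}$. If there is a second client, join it to $s_e$.

Condition (M1) is immediate. For (M2) we need the $A$-sets within each closed neighbourhood of $M$ to intersect pairwise.

* Around a middle port $y_{T,qr}$, they are the three sides of $T$.
* Around an end port $y_{T,pq}$, they all contain $q$.
* Around a client or a spare, they are an edge and one of its endpoints.

So $F\cup M$ is a root of $G$.

To draw it, put the three ports of $T=pqr$ inside the face $T$. With the pins they form the hexagon $p\,y_{T,pq}\,q\,y_{T,qr}\,r\,y_{T,pr}$. The two edges between ports are noncrossing chords of this hexagon. Draw each spare as a subdivision vertex of its edge of $\Gamma$. Each client is adjacent only to the two ends of an edge already drawn, so it can be inserted alongside that edge. Finally add the pendant paths $p\,p'\,p''$. The drawing is planar.

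**Degrees.** A vertex $p$ of $\Gamma$ lies on at most two quadrilaterals. So it lies on at most five triangles of $\mathcal T$ and six edges. At most four of these edges are constrained, and at most two have a spare. Hence $|X_p|\le10+4+2=16$.

In $G$, a free vertex is adjacent to at most $30$ free vertices, three pins and two vertices $p'$. A pin is adjacent to at most two tail vertices, six pins, fifteen ports, and eight clients or spares. Tail vertices have degree at most 18. Thus $\Delta(G)\le35$.

Together with Lemmas 6 and 7, this proves Theorem 1. ∎

## 4. Roots of bounded treewidth: proof of Theorem 2

Numerical Matching with Target Sums is strongly NP-complete [6, SP17]. Its input is positive integers $x_i,y_i,t_i$ for $1\le i\le m$, written in unary, with $\sum x_i+\sum y_i=\sum t_i$. It asks whether the $x$'s can be paired with the $y$'s so that the sums are the $t$'s.

Put $N=1+\sum t_i$. Take items of sizes $2N+x_i$ and $3N+y_i$, and bins of capacities $5N+t_j$. Total size equals total capacity. An exactly filled bin with $k$ items of the first kind and $l$ of the second has $2k+3l=5$, so $k=l=1$. Thus an exact packing exists precisely for yes-instances, and it puts two items in each bin.

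Regard an item of size $s$ as a set of $s$ *units*. Use three pins $1,2,3$ and the following free vertices.

| Free vertex | $A$ | $S$ |
|---|---|---|
| $b_j$ for each bin $j$ | $\{1\}$ | $\{1,2\}$ |
| $c_i$ for each item $i$ | $\{1,2\}$ | $\{1,2,3\}$ |
| *slots* of bin $j$, as many as its capacity | $\{2,3\}$ | $\{1,2,3\}$ |
| $u_\alpha$ for each unit $\alpha$ | $\{3\}$ | $\{2,3\}$ |
| $v_\alpha$ for each unit $\alpha$ | $\{2\}$ | $\{2,3\}$ |
| $w_\alpha$ for each unit $\alpha$ | $\{2\}$ | $\{2\}$ |
| $z_\alpha$ for each unit $\alpha$ | $\emptyset$ | $\{2\}$ |

The graph $L$ joins each $b_j$ to its slots. For each unit $\alpha$ of item $i$, it also has the edges $c_iu_\alpha$, $u_\alpha v_\alpha$, $v_\alpha z_\alpha$ and $z_\alpha w_\alpha$.

Let $G$ be the graph of this system. Apart from nine vertices, $G$ arises from the forest $L$ by completely joining some pairs of the seven vertex types, where a type may be paired with itself. So $G$ has bounded clique-width.

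**A packing gives a root.** Assign units bijectively to slots, so that each unit $\alpha$ gets a slot $g(\alpha)$ of the bin holding its item. Let $M$ consist of:

* the edge $b_jc_i$ whenever item $i$ is in bin $j$;
* the edge $c_i\,g(\alpha)$ for each unit $\alpha$ of item $i$;
* the path $u_\alpha\,g(\alpha)\,v_\alpha\,w_\alpha\,z_\alpha$ for each unit $\alpha$.

Condition (M1) can be read from the table. The pairs at distance at most 2 with disjoint $A$-sets are exactly the edges of $L$. So $H=F\cup M$ is a root.

Deleting the three pins from $H$ leaves three single edges and one tree for each bin. Deleting its two item vertices breaks such a tree into paths on at most five vertices. Hence $H$ has treedepth at most $3+2+3=8$.

Each of these trees has pathwidth at most 2. Keep the first item vertex in the bag while traversing its paths, then pass through $b_j$, and then do the same for the second item vertex. So $H$ has pathwidth at most 5.

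**A root gives a packing.** Let $M$ be a solution. Adjacency below refers to $M$.

By (M2), the only other vertices within distance 2 of $z_\alpha$ are $v_\alpha$ and $w_\alpha$. By (M1), $v_\alpha$ has a neighbour whose $A$-set contains 3. So $v_\alpha$ is not adjacent to $z_\alpha$, and therefore $v_\alpha w_\alpha z_\alpha$ is a path. Since $w_\alpha u_\beta\notin L$, no $v_\alpha$ is adjacent to any $u_\beta$.

Consequently $u_\alpha$ and $v_\alpha$ have a common neighbour, which is neither a $u$-vertex nor a $v$-vertex. By (1) it is a slot. Call it $g(\alpha)$.

For $\beta\ne\alpha$ we have $v_\alpha u_\beta\notin L$, so $g(\alpha)$ is not adjacent to $u_\beta$. Thus $g$ is injective. There are equally many units and slots, so $g$ is a bijection, and $g(\alpha)$ is the only slot adjacent to $u_\alpha$.

Let $\alpha$ belong to item $i$. By (1), $c_i$ and $u_\alpha$ are nonadjacent and any common neighbour is a slot. Since $c_iu_\alpha\in L$, the vertex $c_i$ is adjacent to $g(\alpha)$. No other $c_k$ is adjacent to $g(\alpha)$, because $c_ku_\alpha\notin L$.

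Suppose $g(\alpha)$ is a slot of bin $j$. By (1), it is not adjacent to $b_j$, and any common neighbour of the two is an item vertex. That vertex must be $c_i$. Now every slot adjacent to $c_i$ is within distance 2 of $b_j$, so it belongs to bin $j$.

Thus $g$ sends all units of each item to a single bin, which gives an exact packing. ∎

## 5. Maximum degree 13: proof of Theorem 3

Membership in NP is clear. We reduce from Positive 1-in-3 SAT [15; 6, LO4]. Each clause lists three distinct variables, and exactly one of them must be true. By repeating clauses, assume every variable occurs at least twice.

The idea is that a bundle of parallel paths can carry a permutation which its square does not reveal.

### Construction

We first build a base graph $B$, whose vertices we call *nodes*.

* For each clause, take a tree consisting of a centre $C$ and three paths $C,N,D,O,E,Z$, one for each position $j\in\{1,2,3\}$. Nodes at even distance from $C$ are *even*, and the others are *odd*.
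* For each variable, take a tree of maximum degree at most 3 with one leaf per occurrence. Replace every edge by a path of length 4. Nodes at even distance from the leaves are even, and the others are odd.
* For each occurrence, join the end $Z$ of its clause path to its leaf $U$ in the variable tree. Let $A$ be the other neighbour of $U$.

The graph $B$ has minimum degree 2 and girth greater than 8.

Replace each node by a *fibre* of labelled vertices. The labels are $1,2,3$ in clause trees and $1,2$ in variable trees. We use the same letter for a node and its fibre, so $E=\{e_1,e_2,e_3\}$, $U=\{u_1,u_2\}$, and so on.

For an occurrence in position $j$, put $\varphi(j)=1$ and $\varphi(i)=2$ for $i\ne j$. Add two extra vertices $p,q$ for this occurrence.

The edges of $G$ are the following.

1. Each odd fibre is a clique, and adjacent fibres are completely joined.
2. For fibres at distance 2 in the same tree, vertices with equal labels are joined.
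3. For each occurrence, $z_i$ is joined to $a_{\varphi(i)}$ for $i=1,2,3$. All edges between $E$ and $U$ are present **except** $e_1u_2$.
4. For each occurrence, $p$ is joined to $O\cup Z\cup U\cup A\cup\{e_2,e_3,q\}$, and $q$ is joined to $D\cup O\cup E\cup U$. The edges $e_2e_3$ and $u_1u_2$ are also present.

The degrees are at most the following.

| $C$ | $N$ | $D$ | $O$ | $E$ | $Z$ | $U$ | other fibres | $p$ | $q$ |
|---|---|---|---|---|---|---|---|---|---|
| 12 | 11 | 9 | 12 | 12 | 10 | 12 | 9 | 13 | 12 |

### An assignment gives a root

Give each tree a permutation $\pi$ of its labels. For a variable $v$, let $\pi_v$ be the identity if $v$ is true and the transposition otherwise. For a clause whose true variable has position $k$, choose $\pi_C$ with $\pi_C(k)=1$.

Let $H$ have the following edges.

* Each odd fibre is a clique.
* Along each tree edge, label $i$ of the odd fibre is joined to label $\pi(i)$ of the even fibre.
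* For each occurrence of $v$, each $z_i$ is joined to $u_{\pi_v(\varphi(i))}$.
* For each occurrence, $p$ is joined to $e_2,e_3,u_1,u_2,q$, and $q$ is joined to all of $O$.

Paths of length at most 2 that avoid the extra vertices give exactly the edges in (1) and (2), the edges $z_ia_{\varphi(i)}$, and some edges between $E$ and $U$.

The only neighbour of $e_1$ in $Z$ is $z_k$. We have $\pi_v(\varphi(k))=1$, both when $j=k$ and $v$ is true, and when $j\ne k$ and $v$ is false. So these paths give $e_1u_1$ and do not give $e_1u_2$.

Paths of length at most 2 that use $p$ or $q$ give exactly the edges in (4), the edges inside $O$, and all edges between $\{e_2,e_3\}$ and $U$. Hence $H^2=G$.

### A root gives an assignment

Let $H$ be any root. Say that a fibre vertex is *located* at its node, that $p$ is located at $Z$, and that $q$ is located at $E$. The ends of each edge of $G$ are located at distance at most 2 in $B$. Call the edge *long* if this distance is 2.

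The construction has two properties.

* **(a)** If nodes $X,W$ are at distance 2, every vertex located at $X$ has a $G$-neighbour located at $W$.
* **(b)** If $X$ is not of type $E$ or $Z$, there is at most one node $W$ for which the long edges between $X$ and $W$ fail to form a matching.

For (b), the exceptional pairs are $(D,E)$, $(O,Z)$, $(U,E)$ and $(A,Z)$.

*We claim that $H$ has no long edge.* Suppose $xy\in H$ is long, with ends located at $X$ and $Y$. No two nodes whose types lie in $\{E,Z\}$ are at distance 2, so we may assume (b) applies to $X$. Choose a node $W$ at distance 2 from $X$ and 4 from $Y$. By (a), $x$ has a $G$-neighbour $x'$ located at $W$.

Let $s$ follow $x$ on a path of length at most 2 from $x$ to $x'$ in $H$. Then $s\in N_G[y]\cap N_G[x']$, so $s$ is located at $X$. The distinct vertices $x$ and $s$ are both $G$-adjacent to $y$ and to $x'$. This contradicts (b) and proves the claim.

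It follows that the ends of every long edge have a common $H$-neighbour located at the node between them.

Consider a path $X,M,Y$ in one tree. A common neighbour of $x_i$ and $y_i$ belongs to the fibre $M$. Indeed, $M$ is not of type $Z$, and if it is of type $E$, then $q$ is excluded because it has no neighbour in the fibre $Z$. This common neighbour has no other $H$-neighbour in the fibres $X$ and $Y$, because these fibres are joined only by a matching in $G$.

So $H$ joins the fibre $M$ to each of $X$ and $Y$ by a perfect matching. Both matchings define the same permutation from odd labels to even labels. By connectivity, each tree has a single permutation, $\pi_C$ or $\pi_v$.

Make $v$ true exactly when $\pi_v$ is the identity. Consider a clause, put $k=\pi_C^{-1}(1)$, and let $v$ be its variable in position $j$. On this occurrence, $e_1z_k\in H$. The long edge $z_ka_{\varphi(k)}$ forces $z_ku_{\pi_v(\varphi(k))}\in H$. Since $e_1u_2\notin G$, we get $\pi_v(\varphi(k))=1$.

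Thus $v$ is true exactly when $j=k$, and every clause has exactly one true variable. ∎

## 6. Maximum degree 7: proof of Theorem 4

We follow the strategy of [2]: apply a reduction rule, then bound the breadth-first levels of a root. Reduced connected squares of degree 7 can be arbitrarily large [2, Remark 2]. We show that they nevertheless have bounded pathwidth.

In the *labelled* version of Square Root, some edges are required in the root and some are forbidden. Call a cycle *short* if its length is at most 6. An edge is *pendant* if it has an end of degree 1.

**Lemma 8** (Edge Reduction; Golovach, Kratsch, Paulusma and Stewart [8, Section 4]). Given a labelled instance on a graph $G$ with $n$ vertices and $m$ edges, one can in time $O(n^2m^2)$ either correctly answer no, or produce an equivalent labelled instance on a spanning subgraph $G'$ of $G$. In every root of $G'$, every non-pendant edge lies on a short cycle.

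For the next two lemmas, let $H$ satisfy $\Delta(H^2)\le7$, and suppose that each of its non-pendant edges lies on a short cycle. A vertex *sees* the vertices at distance 1 or 2 from it in $H$. **No vertex sees eight vertices.**

A *fork* consists of a shortest path $P$ and a path $y_1\dots y_5$ with $\operatorname{dist}(y_j,P)=j$ for all $j$. We also require every neighbour of $y_1$ on $P$ to be at distance at least 5 from both ends of $P$.

**Lemma 9.** $H$ has no fork.

*Proof.* Suppose it has one. The neighbours of $y_1$ on $P$ lie among three consecutive vertices. If two of them are at distance 2, replace the vertex of $P$ between them by $y_1$. Then $y_2,\dots,y_5$ are at distances $1,\dots,4$ from the new shortest path, and $y_2$ has exactly one neighbour on it. So it suffices to treat the two cases below, using only $y_1,\dots,y_4$ in the second.

### Case 1: $y_1$ has exactly two neighbours on $P$, and they are consecutive

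Then $H$ has an induced subgraph consisting of a triangle $a_0b_0c_0$ and three paths $a_0\dots a_4$, $b_0\dots b_4$ and $c_0\dots c_4$. Call all other vertices *outer*. Each triangle vertex sees six vertices of this subgraph.

*First suppose that an outer vertex $w$ is adjacent to the triangle*, say to $a_0$. Then $w$ is the seventh vertex seen by each of $a_0,b_0,c_0$. So none of $a_0,b_0,c_0,a_1,b_1,c_1$ has another outer neighbour, and
$$N(w)\subseteq\{a_0,b_0,c_0,a_1,b_1,c_1,a_2\}.$$
If $w$ were adjacent to both $b_1$ and $c_1$, it would see $a_0,b_0,c_0,a_1,b_1,c_1,b_2,c_2$. So assume it is not adjacent to $b_1$.

A short cycle through $b_1b_2$ begins $b_2,b_1,b_0$. Its remaining vertices, at most three, lie in $\{a_0,c_0,a_1,c_1,a_2,c_2,w\}$. None of these is adjacent to $b_2$, a contradiction.

*Now suppose that no outer vertex is adjacent to the triangle.* A short cycle through $a_0a_1$ contains a path of length at most 3 from $a_1$ to $b_1$ or $c_1$ that avoids the triangle. The analogous statements hold for $b_1$ and $c_1$. So one of these three vertices, say $a_1$, has such paths to both others.

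Choose shortest such paths, beginning $a_1,s,t$ and $a_1,s',t'$, with $t\in N[b_1]$ and $t'\in N[c_1]$. Neither $t$ nor $t'$ is adjacent to $a_1$.

If $t=t'$, this vertex sees $b_0,b_1,b_2,c_0,c_1,c_2,s,a_1$. So $t\ne t'$, and $a_1$ sees exactly $a_0,b_0,c_0,a_2,a_3,t,t'$. This forces $s=s'=a_2$. But then $a_2$ sees $a_0,a_1,a_3,a_4,t,t',b_1,c_1$, a contradiction.

### Case 2: $y_1$ has exactly one neighbour $o$ on $P$

Write $P=\dots b_2\,b_1\,o\,a_1\,a_2\dots$. The $a_i$ form the *$a$-arm* and the $b_i$ form the *$b$-arm*. Vertices outside $P\cup\{y_1,\dots,y_4\}$ are *outer*. Put $K=\{o,a_1,b_1,y_1\}$.

The vertex $o$ sees $a_1,a_2,b_1,b_2,y_1,y_2$ and at most one more vertex. If that vertex exists, call it $w$. It is outer, and it is the only outer vertex with a neighbour in $K$.

**Step 1. We may assume that $y_2$ does not see $a_2$.**

Suppose $y_2$ sees both $a_2$ and $b_2$. The two middle vertices are outer, and they are distinct because $\operatorname{dist}(a_2,b_2)=4$. Together with $o,y_1,y_3,y_4,a_2,b_2$, this gives eight vertices seen by $y_2$. So, after exchanging the arms if necessary, $y_2$ does not see $a_2$.

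**Step 2. The vertex $w$ exists and has a neighbour outside $K$.**

Otherwise the only edges leaving $K$, together with $w$ if it exists, are $a_1a_2$, $b_1b_2$ and $y_1y_2$. A short cycle through $a_1a_2$ then contains a path of length at least 4 from $a_2$ to $b_2$ or $y_2$. The rest of the cycle shows that $a_2$ sees $b_2$ or $y_2$, a contradiction.

**Step 3. Suppose $w$ is adjacent to $a_1$ and $\operatorname{dist}(w,a_3)\ge3$. Then every neighbour $e\notin K$ of $w$ sees $a_3$.** The same holds for the $b$-arm.

Here $a_1$ sees exactly $o,b_1,y_1,a_2,a_3,w,e$. If $e$ is adjacent to $a_2$, we are done. Otherwise $a_2$ has degree 2, and a short cycle through $a_1a_2$ begins $a_3,a_2,a_1,s,t$ with $s\in\{o,w\}$.

The vertex $t$ lies in $\{o,b_1,y_1,w,e\}$ and is within distance 2 of $a_3$. The first four candidates are not that close to $a_3$. For $y_1$, this follows from $N(y_1)\subseteq\{o,y_2,w\}$. So $t=e$.

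**Step 4. The vertex $w$ does not have neighbours on both arms.**

Otherwise $w$ is adjacent to $a_1$ and $b_1$, because $P$ is a shortest path. By Steps 2 and 3, some vertex sees both $a_3$ and $b_3$. But their distance is 6.

**Step 5. If $w$ has no neighbour on the $b$-arm, then $b_2$ sees $y_2$ and does not see $w$.** The same holds for the $a$-arm.

A short cycle through $b_1b_2$ begins $b_2,b_1,o,s,t$, and $t$ is seen by both $o$ and $b_2$. The vertices $a_1,a_2,y_1$ are at distance at least 3 from $b_2$. Hence
$$b_2\text{ sees }y_2\text{ or }w.\tag{2}$$

Suppose $b_2$ sees $w$, through a vertex $u$. Then $u$ is outer, so $o$ does not see it, and $w$ is not adjacent to $o$. Since $P$ is shortest, $w$ has no neighbour $a_i$ with $i\ge2$. Also $\operatorname{dist}(w,a_3)\ge3$ and $\operatorname{dist}(u,a_3)\ge4$. By Step 3, $w$ is not adjacent to $a_1$.

So $w$ is adjacent to $y_1$ and has no neighbour on the $a$-arm. By the argument for (2), $a_2$ sees $y_2$ or $w$ through an outer vertex $u'\notin\{u,w\}$. Then $y_1$ sees $o,a_1,b_1,y_2,y_3,w,u,u'$, a contradiction. This proves Step 5.

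By Steps 1, 4 and 5, **$w$ has a neighbour on the $a$-arm and none on the $b$-arm**. Moreover, some outer vertex $u\ne w$ is adjacent to $b_2$ and $y_2$, and is not adjacent to $w$. We know six vertices seen by each of $u,y_2,b_2$:

| Vertex | Sees |
|---|---|
| $u$ | $b_1,b_2,b_3,y_1,y_2,y_3$ |
| $y_2$ | $o,y_1,y_3,y_4,u,b_2$ |
| $b_2$ | $o,b_1,b_3,b_4,u,y_2$ |

**Step 6. Every short cycle through $b_2b_3$ or $y_2y_3$ avoids $o$, $b_1$ and $y_1$.**

If $w$ were adjacent to $y_2$, then $y_2$ would also see $w$ and a vertex of the $a$-arm, making eight. Also $w$ is not adjacent to $y_3$, since $w$ has a neighbour on $P$.

If $w$ were adjacent to $y_1$, then $y_1$ would see $o,a_1,b_1,y_2,y_3,u,w$ and the neighbour of $w$ from Step 2. That neighbour is none of $y_2,y_3,u$, so again there would be eight. Hence $y_1$ has degree 2, as does $b_1$. It remains to exclude $o$.

A short cycle through $o$ and $b_3$ would make $o$ see two neighbours of $b_3$, but it sees only $b_2$. Likewise, the only neighbour of $y_3$ seen by $o$ is $y_2$.

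**Step 7. Some outer vertex $f\neq u$ is adjacent to $y_2$, or to both $u$ and $y_3$.**

A short cycle through $y_2y_3$ begins $y_3,y_2,s$, where $s$ is outer by Step 6. If $s\ne u$, take $f=s$. Otherwise let $t,t'$ be the next two vertices after $u$.

Suppose $t\in P$. Then the cycle is $y_3,y_2,u,t,t',t''$ with $t'$ and $t''$ outer. If $t=b_2$, then $b_2$ also sees $t'$ and $t''$. Otherwise $t\in\{b_3,b_4\}$, and $u$ also sees $b_4$ and $t'$. Both alternatives give eight seen vertices.

So $t$ is outer and is the seventh vertex seen by $u$. The vertex $t'$ is seen by $u$, is within distance 2 of $y_3$, and is neither $y_1$ nor $y_2$. Hence $t'=y_3$, and we take $f=t$.

**Step 8. The contradiction.**

The vertex $f$ is the seventh vertex seen by both $u$ and $y_2$. The table therefore gives $N(b_2)\subseteq\{b_1,b_3,u,f\}$. It also shows that every edge leaving $W=\{u,f,y_2\}$ ends in $\{b_2,o,y_1,y_3,y_4\}$. Here we use that $f$ has no neighbour on $P$ if it is adjacent to $y_3$.

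By Step 6, a short cycle through $b_3b_2$ continues from $b_2$ into $W$, and must leave $W$ through $y_3$ or $y_4$. But a cycle containing an edge of $P$ and a vertex at distance at least 3 from $P$ has length at least 7. ∎

**Lemma 10.** The pathwidth of $H^2$ is bounded by an absolute constant.

*Proof.* We may assume $H$ is connected. Let $L_0,L_1,\dots$ be the breadth-first levels from a vertex $r$. Fix $x\in L_{10}$, and let $z,z'\in L_j$ both be at distance $j-10$ from $x$. We claim that $\operatorname{dist}(z,z')\le28$. This is clear for $j\le20$.

For $j>20$, take shortest paths $P,P'$ from $r$ through $x$ to $z,z'$ respectively. If the vertex of $P'$ in $L_{j-10}$ is within distance 4 of $P$, then $\operatorname{dist}(z,z')\le10+4+14=28$.

Otherwise some vertex of $P'$ at a level between $10$ and $j-10$ is at distance exactly 5 from $P$. Its nearest vertices on $P$ have levels between $5$ and $j-5$. This gives a fork, contrary to Lemma 9.

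A ball of radius $2k$ in $H$ has at most $8^k$ vertices. So every level has at most $8^5\cdot8^{14}$ vertices. The sets $L_j\cup L_{j+1}\cup L_{j+2}$ form a path decomposition of $H^2$. ∎

**Proof of Theorem 4.** Apply Lemma 8 with no edges labelled. This takes time $O(n^4)$, since $m=O(n)$. The resulting graph $G'$ has maximum degree at most 7.

Use Bodlaender's algorithm [1] to test whether the treewidth of $G'$ exceeds the constant of Lemma 10. If it does, $G'$ has no root. Otherwise, the labelled problem is expressible in monadic second-order logic with edge sets, and Courcelle's theorem [3] solves it in linear time. ∎

## 7. Split inputs

**Proposition 11.** Square Root is NP-complete on split graphs.

*Proof.* As in the reductions of Lau and Corneil [10], we use Set Splitting [6, SP4]. Given nonempty subsets of a set $U$, each of size at most 3, it asks for a partition $U=U_1\cup U_2$ such that every subset meets both parts. Repeat each subset five times, obtaining $C_1,\dots,C_m$, and put $C_0=\emptyset$.

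Let $G$ have the clique $K=U\cup\{h,e_0,\dots,e_m\}$ and the independent set $I=\{s_1,s_2,a_0,\dots,a_m\}$, with
$$N_G(s_i)=K\setminus\{e_0\},\qquad N_G(a_j)=C_j\cup\{h,e_j\}.$$

Given a splitting, make $U$ a clique and join $h$ to the rest of $K$. Join each $s_i$ to $U_i$, and each $e_j$ to $C_j\cup\{a_j\}$. This graph is a root of $G$.

Conversely, let $H$ be a root. The sets $D(v)=N_H(v)$ for $v\in I$ are nonempty and pairwise disjoint. For distinct $v,v'\in I$,
$$D(v)\cap N_G(v')\ne\emptyset\ \Longrightarrow\ D(v')\cap N_G(v)\neq\emptyset.\tag{3}$$
Indeed, if $x$ lies in the first intersection, then the middle vertex of an $H$-path of length 2 from $v'$ to $x$ lies in the second.

If $h\in D(s_i)$, then (3) gives $h\in D(a_0)$, which is impossible. Among the five copies of any subset, some $D(a_j)$ avoids the at most four vertices of $C_j\cup\{h\}$. For that copy, $D(a_j)=\{e_j\}$. By (3), both $D(s_1)$ and $D(s_2)$ then meet $C_j$. So $D(s_1)\cap U$ and its complement in $U$ split every subset. ∎
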